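\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vn}{VN}

\begin{document}

\title[Supports and the distance formula]
{Supports, harmonic operators and Arveson's distance formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Arveson's distance formula fails, even up to a constant, for the
tensor product of any two infinite nests. For the tensor square of the upper
triangular $N\times N$ matrices, the best constant has order $\log N$. We
characterise the hyperreflexive CSL algebras of width two as those which do not
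contain arbitrarily deep binary trees. As an application, we determine the
convex domains $Z\subseteq\bb R^d$ for which the operators supported in $Z$ form
a hyperreflexive space. We also exhibit a space of harmonic functionals which is
hyperreflexive but not completely hyperreflexive.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

This paper is concerned with the question whether an operator which is small
off a given set must be close to an operator supported in that set.

For a locally compact group $G$, Anoussis, Katavolos and Todorov \cite{akt}
studied the spaces $\cl H_\Sigma\subseteq\vn(G)$ and
$\widetilde{\cl H}_\Sigma\subseteq\cl B(L^2(G))$ of functionals and operators
which are \emph{harmonic} for, that is, fixed by, a family $\Sigma$ of Herz-Schur
multipliers. Among the latter is the space $\cl B_Z$ of all operators whose
$G$-support lies in a closed set $Z\subseteq G$. They proved that $T\in\cl B_Z$
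if and only if $M_{\chi_B}TM_{\chi_A}=0$ for every Borel rectangle $A\times B$
disjoint from $Z^*=\{(s,t):ts^{-1}\in Z\}$; thus $\cl B_Z$ is reflexive. One may
then ask whether the norms of these compressions control the distance from $T$
to $\cl B_Z$, in other words, whether $\cl B_Z$ is \emph{hyperreflexive}.

The model result is Arveson's distance formula for nest algebras \cite{arv2},
which covers half-lines in $\bb Z$ and $\bb R$. The next case, a quadrant in
$\bb Z^2$, leads to the tensor product of two nest algebras. This is a
commutative subspace lattice (CSL) algebra of \emph{width two}, meaning that its
lattice is generated by two commuting nests. The qualitative theory of such
algebras is well understood: Arveson \cite{arv1} showed that lattices of finite
width are synthetic. Davidson and Power \cite{dp} constructed a CSL algebra which
is not hyperreflexive, and Larson \cite{lar} generalised their construction, but
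the lattices so obtained have infinite width. Whether finite width suffices for
hyperreflexivity has, to our knowledge, remained open since then, already for the
tensor product of two nests. We refer to \cite{dav} for background and to
\cite{dl,elt} for later results on masa-bimodules. It is known that a big Hankel
operator on the bidisc need not have a bounded symbol \cite{bt,fs}. However, this
tests an operator against quadrants only, while the invariant projections of the
tensor product correspond to arbitrary staircases.

We answer the question in the negative. \emph{The tensor product of two nest
algebras is hyperreflexive if and only if one of the nests is finite}, and its
distance constant has order $\log N$, where $N$ is the size of the smaller nest
(Theorem \ref{th_tensor}). We then settle the case of width two completely:
\emph{a CSL algebra of width two is hyperreflexive if and only if the binary
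trees contained in it and in its adjoint have bounded depth} (Theorem
\ref{th_width}).

Trees obstruct hyperreflexivity for any space of operators, and this allows us to
return to the spaces $\cl B_Z$. If $Z\subsetneq\bb R^d$ is closed and convex with
non-empty interior, then $\cl B_Z$ is hyperreflexive precisely when $Z$ is a
half-space or a slab (Theorem \ref{th_convex}). For a smooth domain in a Lie
group, hyperreflexivity forces the boundary to consist of cosets (Theorem
\ref{th_lie}).

Harmonic functionals behave differently: if $G$ is abelian, then $\cl H_\Sigma$
is always hyperreflexive. We show that $\cl H_\Sigma\bar\otimes\cl B(\ell^2)$
need not be (Theorem \ref{th_ampl}). This answers the question whether
hyperreflexivity implies complete hyperreflexivity (see \cite{kl,dl,elt});
Davidson and Levene \cite{dl} had shown that the two constants may differ.

\medskip

\noindent\textbf{Preliminaries and Notation }
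Hilbert spaces are complex and separable. For a weak* closed space $\cl U$ of
operators, let $d(T,\cl U)$ be the distance from $T$ to $\cl U$, and let
\begin{align*}
r(T,\cl U)&=\sup\{\|QTP\|: P,Q \text{ projections},\ Q\,\cl U P=\{0\}\}\\
&=\sup\{|(T\xi,\eta)|:\|\xi\|=\|\eta\|=1,\ \eta\perp\cl U\xi\}.
\end{align*}
Note that $r(T,\cl V)\le r(T,\cl U)$ when $\cl U\subseteq\cl V$. The
\emph{distance constant} $k(\cl U)$ is the least $k\geq1$ such that
$d(T,\cl U)\le k\,r(T,\cl U)$ for all $T$, or $\infty$ if there is none. The space
$\cl U$ is \emph{hyperreflexive} if $k(\cl U)<\infty$, and \emph{completely
hyperreflexive} if $k(\cl U\bar\otimes\cl B(\ell^2))<\infty$. Clearly
$k(\cl U^*)=k(\cl U)$.

Let $R\subseteq X\times Y$ be a relation between finite sets. Given non-zero
Hilbert spaces $H_x$ and $K_y$, we write $\cl M(R)$ for the space of block
matrices $T=(T_{xy}):\bigoplus K_y\to\bigoplus H_x$ which vanish off $R$. Then
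\begin{equation}\label{eq_rect}
r(T,\cl M(R))=\max\{\|T_{X'\times Y'}\|:(X'\times Y')\cap R=\emptyset\}.
\end{equation}
Indeed, if $Q\cl M(R)P=\{0\}$, the rectangle
$\{x:QH_x\neq0\}\times\{y:PK_y\ne0\}$ misses $R$. We write $k(R)$ for
$k(\cl M(R))$ when all the blocks are scalars.

\begin{definition}
A space $\cl U\subseteq\cl B(H)$ \emph{contains} $R$ if there are two families
$(E_x)_{x\in X}$ and $(F_y)_{y\in Y}$, each consisting of mutually orthogonal
non-zero projections, such that $E_x\cl B(H)F_y\subseteq\cl U$ for $(x,y)\in R$
and $E_x\,\cl UF_y=\{0\}$ for $(x,y)\notin R$.
\end{definition}

\begin{lemma}\label{l_contain}
If $\cl U$ contains $R$, then $k(\cl U)\geq k(R)$.
\end{lemma}

\begin{proof}
Choose unit vectors $e_x\in E_xH$ and $f_y\in F_yH$. For a scalar matrix $t$, let
$T=\sum t_{xy}e_xf_y^*$. The contraction $S\mapsto((Sf_y,e_x))_{x,y}$ takes $T$
to $t$ and $\cl U$ into $\cl M(R)$, so $d(T,\cl U)\geq d(t,\cl M(R))$. If
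$Q\,\cl UP=\{0\}$, then $\{x:Qe_x\ne0\}\times\{y:Pf_y\ne0\}$ misses $R$. Hence
$r(T,\cl U)\le r(t,\cl M(R))$.
\end{proof}

A \emph{nest} $\cl N$ is a strongly closed chain of projections containing $0$
and $I$, and $\Alg\cl N=\{T:L^\perp TL=0 \text{ for all }L\in\cl N\}$. Thus a CSL
algebra of width at most two has the form $\Alg\cl N_1\cap\Alg\cl N_2$, where the
nests $\cl N_1$ and $\cl N_2$ commute. By \cite{ghl}, for any two nests,
\[
\Alg\cl N_1\bar\otimes\Alg\cl N_2=\Alg(\cl N_1\otimes I)\cap\Alg(I\otimes\cl N_2).
\]
Our upper estimates for these algebras rest on the following result.

\begin{theorem}[Arveson \cite{arv2}]\label{th_arv}
For every nest $\cl N$ and every operator $T$,
$d(T,\Alg\cl N)=\sup_{L\in\cl N}\|L^\perp TL\|$.
\end{theorem}

We call $R$ a \emph{nest relation} if $R=\{(x,y):\phi(x)\le\psi(y)\}$ for some
real functions $\phi,\psi$; equivalently, if the sets $\{y:(x,y)\in R\}$ form a
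chain. In this case $k(\cl M(R))=1$, whatever the size of the blocks. To see
this, apply Theorem \ref{th_arv} to the nest formed by the spaces
$\bigoplus_{\phi(x)\le c}H_x\oplus\bigoplus_{\psi(y)\le c}K_y$.

\section{Tensor products of nests}

Let $P_1=\{1,2,3,4\}$ be partially ordered by the two relations $1\prec2$ and
$3\prec4$. On $P_n=(P_1)^n$, put $x\prec y$ if $x_i\prec y_i$ at the first place
$i$ where $x$ and $y$ differ, and let $R_n=\{(x,y):x\preceq y\}$. The order of
$P_1$ is the intersection of the linear orders $1,2,3,4$ and $3,4,1,2$. Hence the
order of $P_n$ is the intersection of the two corresponding lexicographic linear
orders.

The incomparable pairs of $P_1$ form a cycle of length four. As is known from the
theory of positive completions \cite{ahmr}, such a cycle supports a positive
matrix whose range contains no non-zero vector supported on an edge. We will use
the tensor powers of such a matrix.

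\begin{proposition}\label{p_lex}
$k(R_n)\geq(n-1)/346$.
\end{proposition}

\begin{proof}
Let
\[
p=\frac12\begin{pmatrix}I&U\\U&I\end{pmatrix}\in M_4,\qquad\text{where }
U=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
Then $p$ is a projection of rank two, its diagonal entries equal $1/2$, and
$p_{12}=p_{34}=0$. Write $e_A$ for the coordinate projection corresponding to a
set $A$. An antichain $A\subseteq P_1$ has at most one point in each of $\{1,2\}$
and $\{3,4\}$, and so
\begin{equation}\label{eq_rho}
\|e_Ap\|=\|e_Ape_A\|^{1/2}\le\rho:=\Big(\frac12+\frac1{2\sqrt2}\Big)^{1/2}<1.
\end{equation}
On $\ell^2(P_n)=(\bb C^4)^{\otimes n}$ consider the increasing projections
$p_j=I^{\otimes j}\otimes p^{\otimes(n-j)}$, and set
\[
T=p_0+p_1+\dots+p_{n-1}.
\]

We first estimate the distance. The matrix $K=2^{-n}p_0-4^{-n}I$ has trace norm
at most $2$ and zero diagonal. If $x\prec y$, one of the factors of
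$(p_0)_{yx}=\prod_ip_{y_ix_i}$ vanishes. Thus $\tr(KS)=0$ for all
$S\in\cl M(R_n)$. On the other hand,
$\tr(KT)=\sum_{j<n}(1-2^{j-n})\geq n-1$. Therefore
\begin{equation}\label{eq_d}
d(T,\cl M(R_n))\geq(n-1)/2.
\end{equation}

A rectangle which misses $R_n$ is contained in $D^c\times D$ for some decreasing
set $D\subseteq P_n$. Fix such a set. For a word $w\in(P_1)^j$, let $[w]$ be the
set of points of $P_n$ beginning with $w$. Call $w$ \emph{mixed} if $[w]$ meets
both $D$ and $D^c$, and let $m_j$ be the sum of the projections $e_{[w]}$ over
all mixed words of length $j$. Then $m_j\le m_{j-1}$. Since $p_j$ commutes with
$e_{[w]}$ for every $w$ of length $j$, the product $m_jp_j$ is a projection and
\begin{equation}\label{eq_mixed}
e_{D^c}Te_D=e_{D^c}\Big(\sum_{j<n}m_jp_j\Big)e_D.
\end{equation}
For each word $w$, the set $A(w)=\{a\in P_1:wa\text{ is mixed}\}$ is an
antichain: if $a\prec b$ and $[wb]$ meets $D$, then $[wa]\subseteq D$. The
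operator $m_jp_{j-1}$ is the direct sum, over the words $w$ of length $j-1$, of
the operators $e_{A(w)}p\otimes p^{\otimes(n-j)}$. By (\ref{eq_rho}),
$\|m_jp_{j-1}\|\le\rho$.

Given a vector $\xi$, put $a_j=\|m_jp_j\xi\|$ and $b_j=\|(p_j-p_{j-1})\xi\|$,
where $p_{-1}=0$. Then $a_0\le b_0$, and the identity
\[
m_jp_j=(m_jp_{j-1})(m_{j-1}p_{j-1})+m_j(p_j-p_{j-1})
\]
gives $a_j\le\rho a_{j-1}+b_j$ for $j\geq1$. Hence
$(1-\rho)\|(a_j)\|_2\le\|(b_j)\|_2\le\|\xi\|$, which means that
\[
0\le\sum_{j<n}m_jp_j\le(1-\rho)^{-2}I\le173\,I.
\]
By (\ref{eq_rect}) and (\ref{eq_mixed}), $r(T,\cl M(R_n))\le173$. Together with
(\ref{eq_d}), this proves the claim.
\end{proof}

\begin{theorem}\label{th_tensor}
Let $\cl N_1,\cl N_2$ be nests and let $\cl A=\Alg\cl N_1\bar\otimes\Alg\cl N_2$.
If both nests are infinite, then $\cl A$ is not hyperreflexive. If the smaller of
them has $N+1$ elements, then
\[
c\log(2N)\le k(\cl A)\le1+2\lceil\log_2N\rceil,
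\]
where $c>0$ is an absolute constant.
\end{theorem}

\begin{proof}
Suppose that both nests have more than $2\cdot4^n$ elements. In each of them
choose a subnest with $2\cdot4^n+1$ elements, and let $(A_i)$ and $(B_i)$ be the
successive differences. Let $\pi_1,\pi_2:P_n\to\{1,\dots,4^n\}$ enumerate $P_n$
according to its two linear orders, and put
\[
E_x=A_{2\pi_1(x)-1}\otimes B_{2\pi_2(x)-1},\qquad
F_y=A_{2\pi_1(y)}\otimes B_{2\pi_2(y)}.
\]
If $x\preceq y$, both indices of $E_x$ are smaller than those of $F_y$; otherwise
one of them is larger. Thus $\cl A$ contains $R_n$. The first assertion and the
lower bound now follow from Lemma \ref{l_contain} and Proposition \ref{p_lex}.

For the upper bound, we use induction on the number $N$ of atoms of the finite
nest $\cl N_1$. The case $N=1$ is Theorem \ref{th_arv}. If $N>1$, let
$E=L\otimes I$, where $L\in\cl N_1$ divides the atoms into two groups of size at
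most $\lceil N/2\rceil$. Put $r=r(T,\cl A)$. Then $\|E^\perp TE\|\le r$. By
Theorem \ref{th_arv}, there is $S\in\Alg(I\otimes\cl N_2)$ with $\|T-S\|\le r$,
and $ESE^\perp\in\cl A$. So the two off-diagonal corners of $T$ contribute at
most $2r$ to $d(T,\cl A)$. The inductive hypothesis applies to both summands of
$ETE\oplus E^\perp TE^\perp$, and the bound follows.
\end{proof}

\section{Trees and algebras of width two}

Let $\Gamma_n$ be the set of pairs $(v,\omega)$ of binary words such that
$|v|\le n$, $|\omega|=n$ and $v$ is a prefix of $\omega$. This is the relation
between the nodes and the leaves of the binary tree of depth $n$. For a space
$\cl U$, let $h(\cl U)$ be the supremum of all $n$ such that $\cl U$ or $\cl U^*$
contains $\Gamma_n$ (and $0$ if there is no such $n$).

The next proof combines the maximal inequality with an adversary argument of the
kind used by Littlestone \cite{lit}.

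\begin{proposition}\label{p_tree}
For every weak* closed space $\cl U$,
\[
k(\cl U)\geq\tfrac14\lfloor\log_2(1+h(\cl U))\rfloor^{1/2}.
\]
In particular, $\cl U$ is not hyperreflexive if $h(\cl U)=\infty$.
\end{proposition}

\begin{proof}
A space which contains $\Gamma_n$ also contains $\Gamma_{n-1}$. By Lemma
\ref{l_contain}, it is therefore enough to show that $k(\Gamma_n)\geq\sqrt m/4$
when $n=2^m-1$.

For $1\le i\le n$, define a binary word $d_i$ of length $i-1$ as follows. The
word $d_1$ is empty, and for $\epsilon\in\{0,1\}$ the word $d_{2i+\epsilon}$ is
$\epsilon d_i$, padded on the left with zeros. Put $c_j=d_{n+1-j}$, a word of
length $n-j$. These words have the following property:
\begin{itemize}
\item[$(*)$] for all $\epsilon_1,\dots,\epsilon_n\in\{0,1\}$, some
$\gamma\in\{0,1\}^n$ ends with $\epsilon_jc_j$ for $m$ different values of $j$.
\end{itemize}
Indeed, let $i_1=1$ and $i_{l+1}=2i_l+\epsilon_{n+1-i_l}$. Then $i_m\le n$, and
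any $\gamma$ ending with $\epsilon_{n+1-i_m}d_{i_m}$ will do.

For words of equal length, write $\chi_c(u)=(-1)^{\sum c_iu_i}$. For a non-empty
word $v$, let $v'$ be obtained by changing its last letter. Define a matrix $t$ by
\[
t(v,v'u)=2^{-(n-j)/2}\chi_{c_j}(u)\qquad(|v|=j\geq1,\ |u|=n-j),
\]
all other entries being zero.

We claim that $r(t,\cl M(\Gamma_n))\le4$. Let $[v]$ be the set of leaves with
prefix $v$. Suppose that $X'\times Y'$ misses $\Gamma_n$, and let $\xi$ be
supported in $Y'$. Then $\xi$ vanishes on $[v]$ for every $v\in X'$. Let $X''$
consist of those $v\in X'$ with $(t\xi)(v)\neq0$. The sets $[v]$, $v\in X''$, are
pairwise disjoint: if $v\in X'$ is a proper prefix of $w$, then
$[w']\subseteq[v]$ and so $(t\xi)(w)=0$. Let $\xi^\sharp(\omega)$ be the largest
average of $|\xi|$ over a set $[w]$ containing $\omega$. For $\omega\in[v]$, the
average of $|\xi|$ over $[v']$ is at most $2\xi^\sharp(\omega)$. By Doob's
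inequality,
\[
\sum_{v\in X''}|(t\xi)(v)|^2\le4\sum_{v\in X''}\sum_{\omega\in[v]}
\xi^\sharp(\omega)^2\le4\|\xi^\sharp\|^2\le16\|\xi\|^2,
\]
as claimed.

Now let $s\in\cl M(\Gamma_n)$, and for $|v|=j$ put
$s_v=2^{-n/2}\sum_us(v,vu)\chi_{c_j}(u)$. If $\gamma\in\{0,1\}^n$ ends with
$\epsilon c_j$, the unit vector $\xi=2^{-n/2}\chi_\gamma$ satisfies
\[
\sum_{|v|=j}|((t-s)\xi)(v)|^2=\sum_{|v|=j}|2^{-j/2}(-1)^\epsilon-s_v|^2 .
\]
The right hand side depends only on $s$, $j$ and $\epsilon$, and its average over
$\epsilon\in\{0,1\}$ is at least $1$. Choose $\epsilon=\epsilon_j$ so that it is
at least $1$, and then choose $\gamma$ as in $(*)$. We obtain
$\|t-s\|^2\geq m$.
\end{proof}

We now show that in width two there is no other obstruction. We begin with a
standard averaging argument (compare \cite{elt}). Let $(E_i)_{i\in\bb Z}$ be
mutually orthogonal projections with sum $I$, and set $E_A=\sum_{i\in A}E_i$,
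\[
\Delta_l(T)=\sum_iE_{i+l}TE_i,\qquad \Phi_m(T)=T-\sum_{|l|\le m}\Delta_l(T).
\]
Each $\Delta_l$ is a contraction, and $\Phi_m$ is an idempotent of norm at most
$2m+2$.

\begin{lemma}\label{l_average}
The operator $4^{-2m-1}\Phi_m(T)$ is an average of operators $E_ATE_B$, where
$|i-j|>m$ for all $i\in A$ and $j\in B$.
\end{lemma}

\begin{proof}
Choose sets $S_l\subseteq\bb Z$, $|l|\le m$, by independent fair coin tosses. Put
$A=\bigcap_l(S_l+l)$ and $B=\bigcap_lS_l^c$. The probability that
$(i,j)\in A\times B$ is $4^{-2m-1}$ if $|i-j|>m$, and is zero otherwise.
\end{proof}

For a finite partially ordered set $(P,\le)$, let $\kappa(P)$ be the supremum of
$k(\cl M(\le))$ over all choices of the spaces $H_x=K_x$.

\begin{lemma}\label{l_cut}
Let $f:P\to\bb Z$ have level sets $Q_i=f^{-1}(i)$, and let $m\geq1$. Suppose that

(i) \ for $i\ne j$, the restriction of $\le$ to $Q_i\times Q_j$ is a nest relation;

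(ii) some nest relation $N\subseteq P\times P$ agrees with $\le$ on all pairs
$(x,y)$ with $|f(x)-f(y)|>m$.

\noindent Then $\kappa(P)\le C_m+\max_i\kappa(Q_i)$, where
$C_m=2m+(2m+2)4^{2m+1}$.
\end{lemma}

\begin{proof}
Let $\cl A=\cl M(\le)$ and $r=r(T,\cl A)$, and let $E_i$ be the projection
corresponding to $Q_i$. The operator $\Delta_l(T)$ is an orthogonal direct sum of
blocks of $T$. By (\ref{eq_rect}),
$d(\Delta_0(T),\cl A)\le r\max_i\kappa(Q_i)$, and by (i),
$d(\Delta_l(T),\cl A)\le r$ for $l\neq0$.

Let $X'\times Y'$ be a rectangle which misses $N$. If $A,B$ are as in Lemma
\ref{l_average}, then $(X'\cap f^{-1}(A))\times(Y'\cap f^{-1}(B))$ misses $\le$,
by (ii). Hence $\|\Phi_m(T)_{X'\times Y'}\|\le4^{2m+1}r$. Since $N$ is a nest
relation, there is $S\in\cl M(N)$ with $\|\Phi_m(T)-S\|\le4^{2m+1}r$. By (ii)
again, $\Phi_m(S)\in\cl A$, and
$\|\Phi_m(T)-\Phi_m(S)\|\le(2m+2)4^{2m+1}r$. It remains to add these estimates.
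\end{proof}

Suppose now that the order of $P$ is the intersection of two linear orders
$\le_1$ and $\le_2$. Write $x\lhd y$ if $x<_1y$ and $y<_2x$. This relation is
transitive, and $x,y$ are incomparable exactly when $x\lhd y$ or $y\lhd x$. A
relation between sets will mean that it holds between all their elements.

A \emph{$0$-tree} is a singleton. An \emph{$(a+1)$-tree} is a set
$B\cup B'\cup\{q\}$, where $B\lhd B'$ are $a$-trees and $B\cup B'<q$. \emph{Dual
trees} are defined in the same way, with $q<B\cup B'$.

\begin{proposition}\label{p_structure}
There is an absolute constant $C$ such that, if $P$ contains no $a$-tree and no
dual $b$-tree, then $\kappa(P)\le2+C(a+b)$.
\end{proposition}

\begin{proof}
Say that $P$ has \emph{type $(a,b)$} if it contains no configuration
$u\lhd B\lhd v$, where $u,v$ are points and $B$ is an $a$-tree or a dual
$b$-tree. We prove the estimate, with $C=C_1+C_4$, for all sets of type $(a,b)$,
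by induction on $a+b$.

If $a=0$ or $b=0$, there are no points $u\lhd w\lhd v$. Then the $\lhd$-minimal
points form a chain, and so do the remaining ones. For a chain $X$, the
restriction of $\le$ to $X\times P$ is a nest relation. Hence $\kappa(P)\le2$.
Assume from now on that $a,b\geq1$.

\smallskip
\emph{Step 1.} We use a staircase decomposition, of the sort familiar from the
study of permutation patterns. Let $D_0=\emptyset$. As long as $D_{i-1}\ne P$,
let $D_i$ be the smallest initial segment properly containing $D_{i-1}$, taken
with respect to $\le_1$ for odd $i$ and $\le_2$ for even $i$. Put
$Q_i=D_i\setminus D_{i-1}$, and let $f=i$ on $Q_i$.

If $i<j$, then $Q_i$ precedes $Q_j$ in one of the linear orders. So $\le$
coincides on $Q_i\times Q_j$ with the other linear order, and is empty on
$Q_j\times Q_i$. If $j\geq i+2$, then $Q_i$ precedes $Q_j$ in both orders. Thus
Lemma \ref{l_cut} applies with $m=1$ and $N=\{(x,y):f(x)\le f(y)\}$, giving
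\begin{equation}\label{eq_step1}
\kappa(P)\le C_1+\max_i\kappa(Q_i).
\end{equation}

Let $i$ be even. If $D_{i-1}$ is an initial segment for $\le_2$, then $Q_i$ is a
singleton. Otherwise, the $\le_2$-largest point $u$ of $D_{i-1}$ satisfies
$Q_i<_2u$ and $u<_1Q_i$, that is, $u\lhd Q_i$. The same holds for odd $i$ after
interchanging the two linear orders, which affects neither the partial order nor
the type. It thus suffices to estimate $\kappa(Q)$ for a set $Q\subseteq P$ with
the following property:
\begin{itemize}
\item[$(**)$] $Q$ contains no configuration $B\lhd v$, where $B$ is an $a$-tree
or a dual $b$-tree.
\end{itemize}

\emph{Step 2.} We now work inside $Q$. Let $\ell(x)$ be the largest $n\geq0$ for
which there exist sets
\[
B_1\lhd B_2\lhd\dots\lhd B_n\lhd x,
\]
where $B_i$ is an $(a-1)$-tree for odd $i$ and a dual $(b-1)$-tree for even $i$.
If $\ell(u)$ is even and $u\lhd B\lhd v$ for an $(a-1)$-tree $B$, then
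$\ell(v)>\ell(u)$. So the even level sets of $\ell$ have type $(a-1,b)$.
Similarly, the odd ones have type $(a,b-1)$. We check that $\ell$ satisfies the
hypotheses of Lemma \ref{l_cut} with $m=4$.

Note that $x\lhd y$ implies $\ell(x)\le\ell(y)$. Therefore $x\le y$ is equivalent
to $x\le_2y$ when $\ell(x)<\ell(y)$, and to $x\le_1y$ when $\ell(x)>\ell(y)$. This
gives (i). For (ii), consider the nest relation
\[
N=\{(x,y): z<_1y\text{ for every }z\in Q\text{ with }z\le_2x\}.
\]
Testing with $z=x$ and $z=y$, we see that $(x,y)\in N$ implies $x<y$. Suppose
that $x<y$ but $(x,y)\notin N$; we must show that $|\ell(x)-\ell(y)|\le4$. There
is $z$ with $z\le_2x$ and $y\le_1z$. Since $x<y$, the point $z$ differs from both
$x$ and $y$. Thus $x\lhd z$ and $y\lhd z$.

Assume that $\ell(x)\geq j+5$, where $j=\ell(y)$, and take sets
$B_1\lhd\dots\lhd B_{j+5}\lhd x$ as above. They all precede $y$ in $\le_1$. As
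$B_{j+1}\lhd y$ fails, some $w\in B_{j+1}$ satisfies $w<_2y$. It follows that
$B_i<y$ for $j+2\le i\le j+5$. Two of these four indices are odd, and the
corresponding sets form, together with $y$, an $a$-tree $B$ with $B\lhd z$. This
contradicts $(**)$.

Assume next that $\ell(y)\geq j+5$, where $j=\ell(x)$, and take sets
$B_1\lhd\dots\lhd B_{j+5}\lhd y$. They all follow $x$ in $\le_2$. As
$B_{j+1}\lhd x$ fails, some $w\in B_{j+1}$ satisfies $x<_1w$, so that $x<B_i$ for
$j+2\le i\le j+5$. The two sets with even indices form, together with $x$, a dual
$b$-tree $B$ with $B\lhd z$, again contradicting $(**)$.

By Lemma \ref{l_cut} and the inductive hypothesis,
$\kappa(Q)\le C_4+2+C(a+b-1)$. In view of (\ref{eq_step1}), this completes the
induction.
\end{proof}

\begin{theorem}\label{th_width}
A CSL algebra $\cl A$ of width at most two is hyperreflexive if and only if
$h(\cl A)<\infty$. More precisely, for an absolute constant $C'$,
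\[
\tfrac14\lfloor\log_2(1+h(\cl A))\rfloor^{1/2}\le k(\cl A)\le C'(1+h(\cl A)).
\]
\end{theorem}

\begin{proof}
The first inequality is Proposition \ref{p_tree}. For the second, let
$\cl A=\Alg\cl N_1\cap\Alg\cl N_2$ and suppose that $h=h(\cl A)$ is finite.
Choose finite subnests $\cl F_i\subseteq\cl N_i$, with successive differences
$(A_i)$ and $(B_j)$. Put $E_{(i,j)}=A_iB_j$, and give
$P=\{x\in\bb Z^2:E_x\ne0\}$ the product order. This order is the intersection of
the two lexicographic orders, and
$\cl A_{\cl F}:=\Alg\cl F_1\cap\Alg\cl F_2$ is the corresponding algebra
$\cl M(\le)$. Write $x\ll y$ if both coordinates of $x$ are strictly smaller than
those of $y$. Then $E_x\cl B(H)E_y\subseteq\cl A$ if $x\ll y$, while
$E_x\cl AE_y=\{0\}$ if $x$ and $y$ are incomparable.

Suppose that $P$ contains a $(2n+2)$-tree. An $(a+2)$-tree with largest point $q$
contains four $a$-trees $V_1\lhd V_2\lhd V_3\lhd V_4$ below $q$, and comparison
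with $V_1$ and $V_4$ shows that $V_2\cup V_3\ll q$. Iterating, we find points
$q_v$, indexed by the binary words of length at most $n+1$, such that
$q_w\ll q_v$ if $v$ is a proper prefix of $w$, and $q_v,q_w$ are incomparable if
neither word is a prefix of the other. The projections $E_{q_v}$ ($|v|\le n$) and
$E_{q_{\omega0}}$ ($|\omega|=n$) show that $\cl A^*$ contains $\Gamma_n$. In the
same way, a dual $(2n+2)$-tree shows that $\cl A$ contains $\Gamma_n$.

Thus $P$ contains no $(2h+4)$-tree and no dual $(2h+4)$-tree. By Proposition
\ref{p_structure}, for every $T$ there is $S_{\cl F}\in\cl A_{\cl F}$ with
\[
\|T-S_{\cl F}\|\le C'(1+h)\,r(T,\cl A_{\cl F})\le C'(1+h)\,r(T,\cl A).
\]
As the subnests increase, the algebras $\cl A_{\cl F}$ decrease to $\cl A$. Any
weak* cluster point of the net $(S_{\cl F})$ therefore lies in $\cl A$, and it
satisfies the same estimate.
\end{proof}

\begin{remark}\rm
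The upper bound has the best possible order in terms of $h$. Indeed, the scalar
algebra $\cl M(R_n)$ acts on a space of dimension $4^n$, so that
$h(\cl M(R_n))\le2n$, and Proposition \ref{p_lex} applies. We do not know whether
the condition $h(\cl A)<\infty$ is sufficient for hyperreflexivity in every
finite width.
\end{remark}

\section{Harmonic functionals and harmonic operators}

Let $G$ be abelian, and identify $\vn(G)$ with the multiplication masa
$\cl C=L^\infty(\widehat G)$. Every weak* closed subspace $\cl S\subseteq\cl C$,
and in particular every space of harmonic functionals, is hyperreflexive. We
recall the argument (see \cite{kl}). Each $f\in L^1$ factors as $\xi\bar\eta$
with $\|\xi\|_2\|\eta\|_2=\|f\|_1$, so $d(g,\cl S)=r(g,\cl S)$ for $g\in\cl C$.
Since $k(\cl C)\le2$ \cite{ros}, any operator $T$ is within $2r(T,\cl S)$ of some
$g\in\cl C$. It follows that $k(\cl S)\le5$.

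\begin{theorem}\label{th_ampl}
Let $G$ be the free abelian group of countably infinite rank. There is a
Herz-Schur multiplier $\sigma$ of $G$ such that $\cl H_{\{\sigma\}}$ is
hyperreflexive but not completely hyperreflexive.
\end{theorem}

\begin{proof}
Regard $R_n$ as a subset of $X_n\times Y_n$, where the sets $X_n,Y_n$ are
pairwise disjoint copies of $P_n$. Let $X=\bigcup X_n$ and $Y=\bigcup Y_n$, and
write $\widehat G=\bb T^X\times\bb T^Y$, with coordinates $z_x$ and $w_y$. Let
$\Lambda$ be the set of all characters $z_xw_y$ with
$(x,y)\in(X_n\times Y_n)\setminus R_n$ for some $n$, and put
\[
\cl S=\Big\{g\in L^\infty(\widehat G):\int g\chi=0\text{ for all }
\chi\in\Lambda\Big\}.
\]
This space is defined by the vanishing of the Fourier coefficients on a subset of
$G$. If $u\in\ell^1(G)$ is non-zero exactly on that subset, then
$\cl S=\cl H_{\{1+u\}}$. Let $\cl U=\cl S\bar\otimes\cl B(\ell^2(X\cup Y))$. By
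Proposition \ref{p_lex}, it suffices to prove that $k(\cl U)\geq k(R_n)/2$.

Let $t$ be a scalar $X_n\times Y_n$ matrix, let $r=r(t,\cl M(R_n))$, and let $T$
be multiplication by the matrix function $(t_{xy}\overline{z_xw_y})$. The map
$S\mapsto(\int z_xS_{xy}w_y)_{x\in X_n,y\in Y_n}$ is a contraction on matrices
over $L^\infty(\widehat G)$. It takes $T$ to $t$ and $\cl U$ into $\cl M(R_n)$,
so $d(T,\cl U)\geq d(t,\cl M(R_n))$. We will show that $r(T,\cl U)\le2r$.

For vectors $a_i$ in a Hilbert space, expanding the fourth power gives
$\int\|\sum z_ia_i\|^4\le2(\sum\|a_i\|^2)^2$. Applying this twice, we see that a
finite sum $F=\sum z_xw_ya_{xy}$ satisfies $\|F\|_4^4\le4\|F\|_2^4$. By
H\"older's inequality,
\begin{equation}\label{eq_khin}
\|F\|_2\le2\|F\|_1 .
\end{equation}

Let $\xi,\eta$ be unit vectors with $\eta\perp\cl U\xi$, and put
$F=(\bar\eta_x\xi_y)_{x\in X_n,y\in Y_n}$. Give matrices the Hilbert-Schmidt
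norm; then $\|F\|_1\le1$. The entries of $F$ annihilate $\cl S$, so they lie in
the closed span of $\Lambda$ in $L^1$, and hence in $L^2$ by (\ref{eq_khin}).
Integrating out the variables not indexed by $X_n\cup Y_n$, we obtain a polynomial
\[
F'=\sum_{x\in X_n,\,y\in Y_n}z_xw_yC^{xy},\qquad C^{xy}=0\text{ for }(x,y)\in R_n,
\qquad\sum\|C^{xy}\|^2\le4 .
\]
Moreover, $(T\xi,\eta)=\sum_{(x,y)\notin R_n}t_{xy}(C^{xy})_{xy}$.

This integration is multiplicative on analytic polynomials, and hence on their
$L^2$ limits. As $F$ has rank at most one, all $2\times2$ minors of $F'$ vanish.
By unique factorisation in the polynomial ring, $F'=\alpha\otimes\beta$ for two
vectors of polynomials. Every non-zero entry of $F'$ is homogeneous of bidegree
$(1,1)$ in $(z,w)$. Hence the non-zero entries of $\alpha$ are homogeneous of one
bidegree, and those of $\beta$ of the complementary one. So the family $(C^{xy})$
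has one of the four forms
\[
\alpha^x\otimes\beta^y,\qquad\alpha^y\otimes\beta^x,\qquad
\alpha\otimes\beta^{xy},\qquad\alpha^{xy}\otimes\beta,
\]
with scalar vectors as factors. We claim that in each case
\[
|(T\xi,\eta)|\le r\Big(\sum\|C^{xy}\|^2\Big)^{1/2}.
\]
In the first case, the rectangle $\{x:\alpha^x\ne0\}\times\{y:\beta^y\ne0\}$
misses $R_n$, and we apply (\ref{eq_rect}) to the vectors $(\alpha^x_x)_x$ and
$(\beta^y_y)_y$. In the second, we use the Cauchy-Schwarz inequality and the fact
that $|t_{xy}|\le r$ off $R_n$. In the third, the part of each row of $t$ lying
off $R_n$ has norm at most $r$, so that
\[
|(T\xi,\eta)|\le r\sum_x|\alpha_x|\Big(\sum_y\|\beta^{xy}\|^2\Big)^{1/2}
\le r\|\alpha\|\Big(\sum_{x,y}\|\beta^{xy}\|^2\Big)^{1/2}.
\]
The fourth case is the same with columns in place of rows. Thus
$r(T,\cl U)\le2r$.
\end{proof}

\medskip

\noindent\textbf{Operators with prescribed support }
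If $Z$ is a quadrant in $\bb Z^2$, then $\cl B_Z$ is the tensor product of the
algebras of two infinite nests, so it is not hyperreflexive. For domains in Lie
groups, we look for trees near the boundary.

Let $Z$ be a closed subset of a Lie group $G$, and let $W$ be a two-dimensional
subspace of its Lie algebra $\mathfrak g$. Call an open cone $V\subseteq W$
\emph{tangent to $Z$ at $z\in G$} if the following holds for all $X,Y\in W$: for
all sufficiently small $\varepsilon>0$, the point
$z\exp(\varepsilon X)\exp(\varepsilon Y)$ lies in the interior of $Z$ if
$X+Y\in V$, and outside $Z$ if $X+Y\notin\overline V$.

\begin{lemma}\label{l_cone}
Suppose that, in some linear coordinates on $W$, either

(i) \ the quadrant $\{x_1>0,\,x_2>0\}$ is tangent to $Z$ at some point, or

(ii) for every $\theta$ in a non-empty open interval $J$, the half-plane
$\{\theta x_1+x_2>0\}$ is tangent to $Z$ at some point.

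\noindent Then $\cl B_Z$ is not hyperreflexive.
\end{lemma}

\begin{proof}
Fix $n$. Choose real numbers $y_\omega$, increasing in the lexicographic order of
the leaves. For each node $v$ choose $a_v<b_v$, different from all the $y_\omega$,
so that $a_v<y_\omega<b_v$ exactly when $(v,\omega)\in\Gamma_n$. In case (ii),
take all these numbers in $\frac12J$.

In case (i), let $X_v=(-a_v,b_v)$ and $Y_\omega=(y_\omega,-y_\omega)$, and let
$V_v$ be the quadrant. In case (ii), let $X_v=(0,-a_vb_v)$ and
$Y_\omega=(y_\omega,-y_\omega^2)$, and let $V_v$ be the half-plane with
$\theta=a_v+b_v$; the value of $\theta x_1+x_2$ at $X_v+Y_\omega$ is then
$(y_\omega-a_v)(b_v-y_\omega)$. In both cases, $X_v+Y_\omega$ lies in $V_v$ if
$(v,\omega)\in\Gamma_n$, and outside $\overline{V_v}$ otherwise.

Let $V_v$ be tangent to $Z$ at $z_v$, and put $t_v=z_v\exp(\varepsilon X_v)$ and
$s_\omega=\exp(-\varepsilon Y_\omega)$. For small $\varepsilon$, the pair
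$(s_\omega,t_v)$ is interior to $Z^*$ if $(v,\omega)\in\Gamma_n$, and lies
outside the closed set $Z^*$ otherwise. In particular, the points $t_v$ are
distinct, as are the points $s_\omega$. By the description of $\cl B_Z$ in
\cite[Section 3]{akt}, recalled in the introduction, the projections given by
small neighbourhoods of these points show that $\cl B_Z$ contains $\Gamma_n$. Now
apply Proposition \ref{p_tree}.
\end{proof}

\begin{theorem}\label{th_convex}
Let $Z\subsetneq\bb R^d$ be closed and convex, with non-empty interior. Then
$\cl B_Z$ is hyperreflexive if and only if $Z$ is a half-space or the slab
between two parallel hyperplanes.
\end{theorem}

\begin{proof}
Translating $Z$ multiplies $\cl B_Z$ by a unitary and does not change
$k(\cl B_Z)$. If $Z=\{\phi\le0\}$ with $\phi$ linear, then $\cl B_Z$ is the
algebra of the nest given by the sets $\{\phi\le c\}$. So $k(\cl B_Z)=1$ for
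half-spaces.

Let $Z=\{|\phi|\le1\}$ and $r=r(T,\cl B_Z)$. Choose
$S_\pm\in\cl B_{\{\pm\phi\le1\}}$ with $\|T-S_\pm\|\le r$. Let $E_i$ be the
projection given by the set $\{i\le\phi<i+1\}$. Lemma \ref{l_average} gives
$\|\Phi_1(T)\|\le64r$. The operator
$\Delta_0(T)+\Delta_1(S_+)+\Delta_{-1}(S_-)$ lies in
$\cl B_{\{\phi\le1\}}\cap\cl B_{\{\phi\geq-1\}}=\cl B_Z$, and it is within $66r$
of $T$. Thus slabs give hyperreflexive spaces.

Suppose that $Z$ is neither a half-space nor a slab. Since $Z$ is an intersection
of half-spaces, there are two linearly independent functionals which are bounded
below on $Z$. Choose a plane $W$ on which they form coordinates $x_1,x_2$. We may
assume that $0$ is interior to $Z$. Then the interior $K^\circ$ of $K=Z\cap W$
relative to $W$ is non-empty and consists of interior points of $Z$. By
convexity, for each $z\in K$ the open convex cone
$V_z=\bigcup_{\lambda>0}\lambda(K^\circ-z)$ is tangent to $Z$ at $z$.

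For $\theta>0$, the function $\theta x_1+x_2$ has compact sublevel sets in $K$,
and so attains its minimum at some $z\in K$. The cone $V_z$ is then contained in
$\{\theta x_1+x_2>0\}$. If the inclusion is proper for some $\theta$, then $V_z$
is a quadrant in suitable coordinates, and Lemma \ref{l_cone}(i) applies.
Otherwise Lemma \ref{l_cone}(ii) applies.
\end{proof}

The geometric condition in our last result also appears in the work of Parcet, de
la Salle and Tablate \cite{pst} on idempotent $L^p$ multipliers.

\begin{theorem}\label{th_lie}
Let $Z$ be a closed domain with smooth boundary in a Lie group $G$. If $\cl B_Z$
is hyperreflexive, then every component of $\partial Z$ is a coset of a closed
connected subgroup of codimension one.
\end{theorem}

\begin{proof}
Near a point $z\in\partial Z$, write $Z=\{F\geq0\}$ with $dF\ne0$. Let
$\nu_z\in\mathfrak g^*$ be the differential at $0$ of $X\mapsto F(z\exp X)$,
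normalised to have length one. It depends continuously on $z$. If $\nu_z$ does
not vanish on a plane $W$, then $\{X\in W:\nu_z(X)>0\}$ is tangent to $Z$ at $z$.

Suppose that $\nu$ is not locally constant. Then there are
$X_2\in\mathfrak g$ and a connected open set $O\subseteq\partial Z$ on which
$\nu(X_2)>0$ and $\nu$ is not constant. Choose $X_1$ so that the function
$\nu(X_1)/\nu(X_2)$ is not constant on $O$. Its range contains an interval, so
Lemma \ref{l_cone}(ii) applies to the plane spanned by $X_1$ and $X_2$. This
contradicts the hypothesis.

Thus $\nu$ is constant on each component $M$ of $\partial Z$. The left invariant
vector fields from $\mathfrak h=\ker\nu$ are tangent to $M$, and hence so are
their brackets. Therefore $\mathfrak h$ is the Lie algebra of a connected
subgroup $H$. The set $M$ is a connected integral manifold of the corresponding
distribution and is closed in $G$, so it is a whole leaf $zH$. In particular, $H$
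is closed.
\end{proof}

\begin{example}\rm
The operators of propagation at most one on $L^2(\bb R^d)$ form the space
$\cl B_Z$, where $Z$ is the closed unit ball. By Theorem \ref{th_convex},
whichever norm is used on $\bb R^d$, this space is hyperreflexive if and only if
$d=1$. Likewise, taking for $Z$ the forward light cone, we see that the algebra
of causal operators on Minkowski space is not hyperreflexive in any positive
number of space dimensions.
\end{example}

\begin{thebibliography}{99}

\bibitem{ahmr} J. Agler, J. W. Helton, S. McCullough and L. Rodman,
\emph{Positive semidefinite matrices with a given sparsity pattern},
Linear Algebra Appl. 107 (1988), 101--149.

\bibitem{akt} M. Anoussis, A. Katavolos and I. G. Todorov,
\emph{Ideals of the Fourier algebra, supports and harmonic operators},
Math. Proc. Cambridge Philos. Soc. 161 (2016), 223--235.

\bibitem{arv1} W. Arveson, \emph{Operator algebras and invariant subspaces},
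Ann. of Math. (2) 100 (1974), 433--532.

\bibitem{arv2} W. Arveson, \emph{Interpolation problems in nest algebras},
J. Funct. Anal. 20 (1975), 208--233.

\bibitem{bt} M. Bakonyi and D. Timotin, \emph{On a conjecture of Cotlar and
Sadosky on multidimensional Hankel operators},
C. R. Acad. Sci. Paris S\'er. I 325 (1997), 1071--1075.

\bibitem{dav} K. R. Davidson, \emph{Nest algebras}, Longman, 1988.

\bibitem{dl} K. R. Davidson and R. H. Levene, \emph{1-hyperreflexivity and
complete hyperreflexivity}, J. Funct. Anal. 235 (2006), 666--701.

\bibitem{dp} K. R. Davidson and S. C. Power, \emph{Failure of the distance
formula}, J. London Math. Soc. (2) 32 (1985), 157--165.

\bibitem{elt} G. K. Eleftherakis, R. H. Levene and I. G. Todorov,
\emph{Schur idempotents and hyperreflexivity}, Israel J. Math. 215 (2016),
317--337.

\bibitem{fs} S. H. Ferguson and C. Sadosky, \emph{Characterizations of bounded
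mean oscillation on the polydisk in terms of Hankel operators and Carleson
measures}, J. Anal. Math. 81 (2000), 239--267.

\bibitem{ghl} F. Gilfeather, A. Hopenwasser and D. R. Larson, \emph{Reflexive
algebras with finite width lattices: tensor products, cohomology, compact
perturbations}, J. Funct. Anal. 55 (1984), 176--199.

\bibitem{kl} J. Kraus and D. R. Larson, \emph{Reflexivity and distance formulae},
Proc. London Math. Soc. (3) 53 (1986), 340--356.

\bibitem{lar} D. R. Larson, \emph{Hyperreflexivity and a dual product
construction}, Trans. Amer. Math. Soc. 294 (1986), 79--88.

\bibitem{lit} N. Littlestone, \emph{Learning quickly when irrelevant attributes
abound: a new linear-threshold algorithm}, Machine Learning 2 (1988), 285--318.

\bibitem{pst} J. Parcet, M. de la Salle and E. Tablate, \emph{The local geometry
of idempotent Schur multipliers}, Forum Math. Pi 13 (2025).

\bibitem{ros} S. Rosenoer, \emph{Distance estimates for von Neumann algebras},
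Proc. Amer. Math. Soc. 86 (1982), 248--252.

\end{thebibliography}

\end{document}
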